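\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{Secure Degrees of Freedom of Noncoherent MIMO Wiretap and Multiple Access Wiretap Channels with Arbitrary Coherence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the MIMO wiretap channel, the $K$-user MIMO multiple access wiretap channel, and the MIMO wiretap channel with helpers, under Rayleigh block fading with no channel state information (CSI) at any terminal. The secure degrees of freedom (s.d.o.f.) of the first model are known when the coherence time $T$ is at least twice the smaller of the transmit and receive antenna numbers. We resolve all three models for every $T$. Suppose that the transmitters have $M$ antennas in total, the receiver has $n_r$, and the eavesdropper has $n_e<\min\{M,n_r,T\}$. Let $m^*=\min\{M,n_r,\lfloor (T+n_e)/2\rfloor\}$. We show that the secrecy capacity of the MIMO wiretap channel is $\frac{(m^*-n_e)(T-m^*)}{T}\log P+\frac{\chi}{T}\log\log P+O(1)$, with an explicit $\chi\in\{0,1\}$. For the multiple access wiretap channel, we find the entire s.d.o.f.~region, which is attained by pilots, Gaussian jamming and time sharing. The result for helpers follows as a special case. The main step in the converse is a genie signal that describes the covariance of the received signal, and yet leaves the codewords of different transmitters nearly independent.
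\end{abstract}

\section{Introduction}

Most schemes for wireless physical layer security assume that the legitimate receiver knows its channel. When the fading is fast, or the antennas are many, learning the channel takes a large part of each coherence interval. Secrecy adds to this burden, since an antenna that is switched on to jam the eavesdropper is one more antenna whose channel is unknown to the receiver. The noncoherent block fading model, in which no terminal is given channel state information (CSI), accounts for this cost. This paper determines the secure degrees of freedom (s.d.o.f.) in this model for the MIMO wiretap channel, the multiple access wiretap channel, and the wiretap channel with helpers.

Consider first a wiretap channel with $n_t$, $n_r$ and $n_e$ antennas at the transmitter, the receiver and the eavesdropper, and with coherence time $T$. Reference \cite{liu} shows that its s.d.o.f.~is $(\min\{n_t,n_r\}-n_e)^+(T-\min\{n_t,n_r\})/T$, provided that $T\geq 2\min\{n_t,n_r\}$. This condition excludes short coherence times, for which the lack of CSI matters most. As far as we know, the optimal s.d.o.f.~has remained open in that regime. We determine it for every $T$, and we further determine the secrecy capacity up to a bounded term. The expansion may contain a $\log\log P$ term, depending on the parity of $T+n_e$.

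We then turn to $K$ transmitters that encode independently. Allowing them to cooperate gives a tight bound on the sum s.d.o.f., but not on the s.d.o.f.~of a subset of the users. Such a subset has to rely on jamming from the others, and each jamming antenna costs one symbol per block. We show that this cost cannot be avoided, and obtain the s.d.o.f.~region for all $K$, all antenna numbers and all $T$.

The achievable schemes use familiar components. For the single-user channel, we send isotropic signals and, when the parity is right, encode additional information in the power of one extra stream. For the multiple access channel, $m$ antennas send orthogonal pilots. Afterwards, $n_e$ of them send Gaussian noise and the remaining $m-n_e$ send data.

Our main contribution is the converse. With CSI, structured jamming works because two independent signals can become strongly dependent once their sum is observed, as in a one-time pad. We have to rule out such an effect for arbitrary codes, which may have memory across blocks and may use many power levels. To this end, we introduce a genie that draws Gaussian vectors whose covariance is the \emph{inverse} of a regularized version of the received covariance. With a suitable random regularization level, the likelihood of the genie signal is a product of one factor per transmitter and a polynomial of bounded degree. The posterior law of the codewords therefore has bounded rank per block, and this limits their conditional mutual information to a constant per block.

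\subsection{Related Work}

The wiretap channel originates in \cite{wyner,ck}, and its Gaussian MIMO version with full CSI is solved in \cite{khisti,oggier}. Artificial noise and cooperative jamming are introduced in \cite{goel} and \cite{tekin}. When the legitimate channels are known to the transmitters, aligned jamming attains the optimal s.d.o.f.~of several single antenna networks \cite{xie}. Reference \cite{mxu} dispenses with the eavesdropper's CSI at the transmitters by letting the jamming signals fill the eavesdropper's whole signal space. Our multi-user scheme hides the data by the same principle. Eavesdroppers with arbitrarily varying channels are treated in \cite{heyener,hky}, where the legitimate channels are known. The work closest to ours is \cite{liu}, described above, which uses constant norm isotropic inputs. Our single-user input is of the same kind, apart from the extra stream.

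Without secrecy constraints, the noncoherent block fading channel is studied in \cite{marzetta,zheng,yang}. The pre-log is $m(1-m/T)$ with $m=\min\{n_t,n_r,\lfloor T/2\rfloor\}$, and pilots achieve it \cite{zheng}. The $\log\log P$ growth for $T=1$, and the use of log-uniform input powers to achieve it, are due to \cite{lapidoth}. Duality converses for generic fading are given in \cite{ngo_mimo}, and in \cite{ngo_mac} for the multiple access channel with two single antenna users. Our Lemma~\ref{lem:rows} is an antenna-by-antenna estimate in the spirit of these converses and of the change of coordinates in \cite{zheng}.

\section{System Model and Definitions}

Time is divided into blocks of $T$ symbols. There are $K$ transmitters, transmitter $i$ has $M_i$ antennas, and $M=\sum_i M_i$. The receiver and the eavesdropper have $n_r\geq1$ and $n_e\geq 1$ antennas. In block $t$, they observe
\begin{align}
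Y(t)&=H(t)X(t)+N_1(t),\label{eq:y}\\
Z(t)&=G(t)X(t)+N_2(t),\label{eq:z}
\end{align}
where $X(t)\in\mathbb{C}^{M\times T}$ is formed by stacking the inputs $X_i(t)\in\mathbb{C}^{M_i\times T}$. We call a random matrix \emph{standard} if its entries are i.i.d.~$\CN(0,1)$. The matrices $H(t)$, $G(t)$, $N_1(t)$ and $N_2(t)$ are standard, independent of each other and across blocks, and unknown to all terminals. A code of $n$ blocks must satisfy $\frac1n\sum_t\E\|X_i(t)\|^2\leq TP$ for each $i$, where $\|\cdot\|$ is the Frobenius norm. Each transmitter may use private randomness. There is no feedback and no common randomness.

Logarithms are natural. The letter $c$ denotes a constant that depends only on $T$, $K$ and the antenna numbers, and may change from line to line. A term $O(1)$ is bounded in absolute value by such a constant. We assume $P\geq16M$ throughout.

\subsection{Multiple Access Wiretap Channel}

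Transmitter $i$ has a message $W_i$ that takes $\lceil e^{nTR_i}\rceil$ values. The messages are independent and uniform. The tuple $(R_1,\ldots,R_K)$ is achievable if there are codes for which the probability of decoding error at the receiver vanishes as $n\to\infty$, and
\begin{align}
\frac1n I(W_1,\ldots,W_K;Z^n)\to0 .
\end{align}
The s.d.o.f.~region consists of the tuples $(d_1,\ldots,d_K)$ with $d_i=\lim_{P\to\infty}R_i(P)/\log P$ for some family of achievable rate tuples. For $S\subseteq\{1,\ldots,K\}$, we write $R_S=\sum_{i\in S}R_i$ and $M_S=\sum_{i\in S}M_i$. We denote by $W_S$ and $X_S$ the messages and the stacked inputs of the users in $S$.

\subsection{Wiretap Channel with and without Helpers}

The MIMO wiretap channel is the case $K=1$, with $M=n_t$. Its secrecy capacity $C_s$ is the supremum of the achievable rates. In the wiretap channel with helpers, $K$ is arbitrary but $R_2=\cdots=R_K=0$. In both cases, the s.d.o.f.~$d_s$ is the largest achievable $d_1$.

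\section{Main Results and Discussion}

If $n_e\geq n_r$, the eavesdropper can decode whatever the receiver can, and no positive rate is secure. If $n_e\geq\min\{M,T\}$, all secure rates are bounded in $P$, as we show in Section~\ref{sec:conv1}. Our theorems cover the remaining case,
\begin{align}
n_e<\min\{M,n_r,T\}.\label{eq:standing}
\end{align}
Define
\begin{align}
m^*=\min\left\{M,\,n_r,\,\left\lfloor\frac{T+n_e}{2}\right\rfloor\right\}.
\end{align}
Then $n_e\leq m^*<T$, and $m^*$ maximizes $(m-n_e)(T-m)$ over the integers $m\leq\min\{M,n_r\}$. Let $\chi=1$ if $T+n_e$ is odd and $\frac{T+n_e+1}{2}\leq\min\{M,n_r\}$, and let $\chi=0$ otherwise.

\begin{Theo}\label{theo:wt}
Under \eqref{eq:standing}, the secrecy capacity of the MIMO wiretap channel with no CSI at any terminal is
\begin{align}
C_s=\frac{(m^*-n_e)(T-m^*)}{T}\log P+\frac{\chi}{T}\log\log P+O(1).
\end{align}
\end{Theo}

\begin{Theo}\label{theo:mac}
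Under \eqref{eq:standing}, the s.d.o.f.~region of the $K$-user multiple access wiretap channel with no CSI at any terminal is the convex hull $\mathcal{D}$ of the sets
\begin{align}
\mathcal{D}_m=\left\{d:\ 0\leq d_i\leq \frac{M_i(T-m)}{T}\ \mbox{ for all } i,\quad \sum_{i=1}^Kd_i\leq\frac{(m-n_e)(T-m)}{T}\right\}
\end{align}
for $m=n_e,\ldots,m^*$.
\end{Theo}

Theorem~\ref{theo:wt} is proved in Section~\ref{sec:wt}, and Theorem~\ref{theo:mac} in Section~\ref{sec:mac}. The second proof in fact determines the secrecy capacity region to within $O(\log\log P)$.

\begin{Cor}\label{cor:helper}
Under \eqref{eq:standing}, the wiretap channel with helpers and no CSI at any terminal has
\begin{align}
d_s=\frac{s^*(T-n_e-s^*)}{T},\qquad s^*=\min\{M_1,\,m^*-n_e\}.
\end{align}
\end{Cor}

Indeed, the largest $d_1$ in $\mathcal{D}_m$ is $\min\{M_1,m-n_e\}(T-m)/T$. On the range $n_e\leq m\leq m^*$, this quantity increases until $m=n_e+s^*$ and decreases afterwards. Table~\ref{table:summary} collects the results.

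\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Channel model}&\textbf{Coherence time}&\textbf{s.d.o.f.}\\ \hline
MIMO wiretap, \cite{liu}&$T\geq2\min\{M,n_r\}$&$(m^*-n_e)(T-m^*)/T$\\ \hline
MIMO wiretap, Theorem~\ref{theo:wt}&any&$(m^*-n_e)(T-m^*)/T$\\ \hline
Multiple access wiretap, Theorem~\ref{theo:mac}&any&the region $\mathcal{D}$\\ \hline
Wiretap with helpers, Corollary~\ref{cor:helper}&any&$s^*(T-n_e-s^*)/T$\\ \hline
\end{tabular}
\caption{Optimal s.d.o.f.~with no CSI under \eqref{eq:standing}. The s.d.o.f.~is zero when \eqref{eq:standing} fails.}
\label{table:summary}
\end{table}

For short coherence times, secrecy changes the number of antennas that should be used, from about $T/2$ to about $(T+n_e)/2$. For example, let $n_t=n_r=T=4$ and $n_e=2$. Two antennas are optimal without an eavesdropper, but they give no s.d.o.f., whereas three antennas give the optimal value $\frac14$. When $T=n_e+1$, the s.d.o.f.~is zero, but the secrecy capacity still grows as $\frac1T\log\log P$.

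To see why Theorem~\ref{theo:mac} needs a new converse, consider three single antenna transmitters with $n_r=3$, $n_e=1$ and $T=5$. Letting the transmitters cooperate gives $d_1\leq\frac45$. Removing the eavesdropper and the interference also gives $d_1\leq \frac45$. The true maximum of $d_1$ is $\frac35$, although a sum s.d.o.f.~of $\frac45$ is achievable.

Finally, the scheme for Theorem~\ref{theo:mac} remains secure when the eavesdropper is given $G(t)$. Hence, none of the s.d.o.f.~values above changes if the eavesdropper knows its own channel.

\section{Proof of Theorem~\ref{theo:wt}}\label{sec:wt}

For a row vector $y$, the notation $y\sim\CN(0,\Omega)$ means that $y=\gamma\Omega^{1/2}$ with $\gamma$ standard. Given the input $X$ of a block, the rows of $Y$ and $Z$ are i.i.d.~$\CN(0,\Sigma)$, where
\begin{align}
\Sigma=I_T+X^\dagger X=I_T+\sum_{i=1}^KX_i^\dagger X_i .
\end{align}
The following lemma measures what each additional antenna reveals about such a covariance matrix. Its proof is in Appendix~\ref{a:rows}.

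\begin{Lem}\label{lem:rows}
Let $\Omega\succeq I_T$ be a random $T\times T$ Hermitian matrix with $\E\log\det\Omega<\infty$, and let $\ell_1\geq\cdots\geq\ell_T$ be the logarithms of its eigenvalues. Given $\Omega$, let $y_1,y_2,\ldots$ be i.i.d.~$\CN(0,\Omega)$, and let $Y_{[k]}$ have rows $y_1,\ldots,y_k$. Define
\begin{align}
J_k=I(\Omega;y_k|Y_{[k-1]}),\qquad \Lambda_k=\sum_{j=k+1}^T\E[\ell_k-\ell_j].
\end{align}
The following hold with a constant $c$ that depends only on $T$.
\begin{enumerate}
\item[(a)] For $k\leq T$ and any real $b$, $J_k\leq\Lambda_k+\log(1+\E|\ell_k-b|)+c$. For $k>T$, $J_k\leq c$.
\item[(b)] If the law of $\Omega$ is invariant under unitary conjugation, then $J_k\geq\Lambda_k-c$ for $k\leq T$.
\item[(c)] For $k\leq T$, there is a function $\xi_k$ of $Y_{[k]}$ with $\E|\xi_k-\ell_k|\leq c$.
\end{enumerate}
\end{Lem}

Put $\ell_{T+1}=0$ and $\delta_m=\E[\ell_m-\ell_{m+1}]\geq0$. The gap $\delta_m$ occurs in $\E[\ell_k-\ell_j]$ exactly when $k\leq m<j$. Counting these pairs gives, for $n_e<N\leq T$,
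\begin{align}
\sum_{k=n_e+1}^N\Lambda_k=\sum_{m=1}^T\delta_m\,(\min\{m,N\}-n_e)^+(T-m).\label{eq:gaps}
\end{align}
Unless stated otherwise, $\ell_k$, $\Lambda_k$, $J_k$ and $\delta_m$ refer to $\Omega=\Sigma$.

\subsection{Achievability for the MIMO Wiretap Channel}\label{sec:ach1}

We use the wiretap coding theorem in its random coding form \cite{ck}; see \cite{bloch} for continuous alphabets. Consider a memoryless channel with input $V$ and outputs $Y$ and $Z$, an input law with finite mutual informations, and a rate below $I(V;Y)-I(V;Z)$. Then a randomly binned codebook with i.i.d.~entries has vanishing error probability and vanishing normalized leakage, on average over the codebook.

Let $m'=m^*+\chi$, so that $n_e<m'\leq\min\{M,n_r,T\}$. Let $\Phi$ be a Haar distributed $T\times T$ unitary matrix. If $\chi=1$, let $\nu$ be uniform on $[0,\log(1+P)]$ and independent of $\Phi$. Otherwise, let $\nu=0$. For $j\leq m'$, the $j$th row of $X$ is the $j$th row of $\Phi$ multiplied by $\sqrt{p_j}$, where
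\begin{align}
p_1=\cdots=p_{m^*}=P,\qquad p_{m^*+1}=e^{\nu}-1 .
\end{align}
The other rows are zero. Thus $\|X\|^2\leq TP$. We have $\ell_j=\log(1+P)$ for $j\leq m^*$, $\ell_{m^*+1}=\nu$, and $\ell_j=0$ for larger $j$. Since $\nu$ is a function of $\Sigma$,
\begin{align}
TC_s&\geq I(\Sigma;Y_{[m']})-I(\Sigma;Y_{[n_e]})\\
&=I(\nu;Y_{[m']})+I(\Sigma;Y_{[m']}|\nu)-I(\Sigma;Y_{[n_e]})\\
&\geq I(\nu;Y_{[m']})+\sum_{k=1}^{m'}\Lambda_k-\sum_{k=1}^{n_e}\Lambda_k-c.\label{eq:ach1}
\end{align}
In \eqref{eq:ach1}, we applied Lemma~\ref{lem:rows}(b) for each value of $\nu$, and Lemma~\ref{lem:rows}(a) with $b=\log(1+P)$ for $k\leq n_e\leq m^*$.

The only gaps that can be nonzero are $\delta_{m^*}$ and $\delta_{m^*+1}$, and their sum is $\log(1+P)$. If $\chi=0$, the second gap vanishes. If $\chi=1$, then $2m^*+1=T+n_e$, and the two gaps have the same coefficient in \eqref{eq:gaps}. In both cases,
\begin{align}
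\sum_{k=n_e+1}^{m'}\Lambda_k=(m^*-n_e)(T-m^*)\log(1+P).\label{eq:ach2}
\end{align}

By the maximum entropy property of the Laplace law, any real random variable $\xi$ and any constant $b$ satisfy
\begin{align}
h(\xi)\leq\log(1+\E|\xi-b|)+2.\label{eq:laplace}
\end{align}
Hence, for $\chi=1$, Lemma~\ref{lem:rows}(c) gives
\begin{align}
I(\nu;Y_{[m']})\geq h(\nu)-h(\nu-\xi_{m'})\geq\log\log P-c.\label{eq:ach3}
\end{align}
Substituting \eqref{eq:ach2} and \eqref{eq:ach3} into \eqref{eq:ach1} yields the lower bound in Theorem~\ref{theo:wt}.

\subsection{Converse for the MIMO Wiretap Channel}\label{sec:conv1}

We allow any $K$ here, because Section~\ref{sec:conv2} uses the same bounds, and we assume only that $n_e<n_r$. Reliability and secrecy depend on the two marginal channels alone. We may therefore take $Z(t)$ to be the first $n_e$ rows of $Y(t)$. For any set $S$ of users, Fano's inequality and the secrecy condition give
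\begin{align}
nTR_S&\leq I(W_S;Y^n)-I(W_S;Z^n)+n\epsilon_n\\
&=I(W_S;Y^n|Z^n)+n\epsilon_n\\
&\leq I(X_S^n;Y^n|Z^n)+n\epsilon_n,\label{eq:fano}
\end{align}
where $\epsilon_n\to0$. The last step uses the Markov chain $W_S\to X_S^n\to Y^n$.

Let $(X,Y,Z)$ be the variables of a uniformly chosen block. The entropy $h(Y^n|Z^n,X^n)$ of the last $n_r-n_e$ rows is additive over blocks, and conditioning reduces entropy. Thus $I(X^n;Y^n|Z^n)\leq nI(X;Y|Z)$, and
\begin{align}
T\sum_{i=1}^KR_i\leq\sum_{k=n_e+1}^{n_r}J_k+\epsilon_n.\label{eq:sumJ}
\end{align}

Let $L=\log(1+KTP)$ and $x_k=\E\ell_k$. The power constraint gives $\E e^{\ell_k}\leq e^L$. Therefore $0\leq x_k\leq L$ and $\E(\ell_k-L)^+\leq1$, so that
\begin{align}
\E|\ell_k-L|\leq L-x_k+2.\label{eq:dev}
\end{align}
Let $N=\min\{n_r,T\}$. In $\sum_{k=n_e+1}^N\Lambda_k$, the coefficient of $x_k$ is $w_k=T+n_e+1-2k$ for $n_e<k\leq N$, and it is nonpositive for $k>N$. By \eqref{eq:sumJ} and Lemma~\ref{lem:rows}(a), for any constants $b_k$,
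\begin{align}
T\sum_{i=1}^KR_i\leq\sum_{k=n_e+1}^N\Big[w_kx_k+\log(1+\E|\ell_k-b_k|)\Big]+c+\epsilon_n.\label{eq:terms}
\end{align}
We bound the $k$th term as follows.
\begin{itemize}
\item If $k>M$, then $\ell_k=0$. With $b_k=0$, the term is zero.
\item If $k\leq M$ and $w_k\geq1$, take $b_k=L$. By \eqref{eq:dev}, the term is at most $w_kL-(L-x_k)+\log(3+L-x_k)\leq w_kL+\log3$.
\item If $k\leq M$ and $w_k=0$, take $b_k=0$. The term is at most $\log(1+L)$.
\item If $k\leq M$ and $w_k\leq-1$, take $b_k=0$. The term is at most $-x_k+\log(1+x_k)\leq0$.
\end{itemize}
If $n_e\geq\min\{M,T\}$, no term is positive, and the rates are bounded. Under \eqref{eq:standing}, the second case occurs exactly for $n_e<k\leq m^*$, and the third case occurs for exactly $\chi$ values of $k$. Since $\sum_{k=n_e+1}^{m^*}w_k=(m^*-n_e)(T-m^*)$ and $L=\log P+O(1)$, letting $n\to\infty$ in \eqref{eq:terms} proves Theorem~\ref{theo:wt}.

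\section{Proof of Theorem~\ref{theo:mac}}\label{sec:mac}

We will repeatedly use the following fact. If $w\in\mathbb{C}^q$ is a random vector, then comparison with the density proportional to $(1+\|w\|^2)^{-q-1}$ gives
\begin{align}
h(w)\leq(q+1)\,\E\log(1+\|w\|^2)+c_q,\label{eq:logmoment}
\end{align}
where $c_q$ depends only on $q$.

\subsection{Achievability for the Multiple Access Wiretap Channel}

Fix $m$ with $n_e<m\leq m^*$, and integers $0\leq s_i\leq M_i$ with $\sum_is_i=m-n_e$. We show that the tuple $d_i=s_i(T-m)/T$ is achievable. Every vertex of $\mathcal{D}_m$ is dominated by such a tuple, so that time sharing and rate reduction then give all of $\mathcal{D}$.

Transmitter $i$ selects $s_i$ \emph{data antennas}. Since $m\leq M$, at least $n_e$ antennas remain, and we select $n_e$ of them as \emph{jamming antennas}. All other antennas are silent. Let $P'=P/M$. In each block, the $m$ active antennas send
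\begin{align}
\big[\ \sqrt{P'}I_m\quad X_d\ \big],\qquad X_d\in\mathbb{C}^{m\times(T-m)}.
\end{align}
The matrix $X_d$ consists of the data matrices $V_i\in\mathbb{C}^{s_i\times(T-m)}$ and a jamming matrix $V_0\in\mathbb{C}^{n_e\times(T-m)}$. The entries of $V_0$ are i.i.d.~$\CN(0,P')$, and are generated privately in each block. For $i\geq1$, the sequence $V_i^n$ comes from a random wiretap codebook whose entries are i.i.d.~uniform on the disc of radius $\sqrt{P'}$. The codebooks are independent, and the power constraints are satisfied.

The receiver uses $m$ of its antennas. With $H_a$ denoting the resulting $m\times m$ channel, it observes $Y_p=\sqrt{P'}H_a+N_p$ and $Y_d=H_aX_d+N_d$. It computes
\begin{align}
\sqrt{P'}\,Y_p^{-1}Y_d=X_d+\sqrt{P'}\,Y_p^{-1}\left(N_d-N_pX_d/\sqrt{P'}\right).
\end{align}
The matrix $Y_p/\sqrt{1+P'}$ is standard, and the logarithm of the norm of the inverse of a standard matrix is integrable. The factor in parentheses has a bounded second moment. By \eqref{eq:logmoment}, the error in the estimate of $V_i$ has differential entropy at most $c$. Thus
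\begin{align}
I(V_i;Y)\geq h(V_i)-c\geq s_i(T-m)\log P-c.\label{eq:bob}
\end{align}

Next, let $G_i$ and $G_0$ be the columns of $G$ that belong to the data antennas of user $i$ and to the jamming antennas. Given $G$ and the data of the other users, the data columns of $Z$ reduce to $Z_i=G_iV_i+G_0V_0+N'$, where $N'$ is standard. The Gaussian entropy bound and $P'\geq1$ give
\begin{align}
I(V_i;Z_i,G)&\leq(T-m)\,\E\log\frac{\det(I+P'G_iG_i^\dagger+P'G_0G_0^\dagger)}{\det(I+P'G_0G_0^\dagger)}\\
&\leq(T-m)\,\E\log\frac{\det(I+G_iG_i^\dagger+G_0G_0^\dagger)}{\det(G_0G_0^\dagger)}\leq c,\label{eq:eve}
\end{align}
because $G_0$ is a square standard matrix.

We apply the coding theorem of Section~\ref{sec:ach1} to each user, for the channel from $V_i$ to $Y$ and $(Z_i,G)$. By \eqref{eq:bob} and \eqref{eq:eve}, we may take $TR_i=(s_i(T-m)\log P-c)^+$. The decoder for $W_i$ uses only codebook $i$. On average over the other codebooks, the other inputs are i.i.d., so its error probability vanishes. For any fixed codebooks,
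\begin{align}
I(W_1,\ldots,W_K;Z^n,G^n)\leq\sum_{i=1}^KI\big(W_i;Z^n,G^n,(W_j,V_j^n)_{j\neq 0,i}\big)=\sum_{i=1}^KI(W_i;Z_i^n,G^n),
\end{align}
since the pilot columns depend only on $G^n$ and on independent noise. The average of the right side is $o(n)$. Hence, some choice of the codebooks is both reliable and secure.

\subsection{Converse for the Multiple Access Wiretap Channel}\label{sec:conv2}

We keep the notation and the coupling of Section~\ref{sec:conv1}. Our goal is to show that, for every nonempty set $S$ of users,
\begin{align}
TR_S\leq\sum_{m=1}^T\delta_mf_m(S)+c\log L+\epsilon_n,\label{eq:goal}
\end{align}
where
\begin{align}
f_m(S)=\min\big\{M_S,\,(\min\{m,n_r\}-n_e)^+\big\}(T-m).
\end{align}
It is important that the same gaps $\delta_m$ appear for all $S$.

Write $s=M_S$ and $\kappa=n_e+s$. If $\kappa\geq\min\{n_r,T\}$, then $f_m(S)=(\min\{m,n_r\}-n_e)^+(T-m)$ for all $m\leq T$. In this case, \eqref{eq:goal} follows from \eqref{eq:sumJ}, Lemma~\ref{lem:rows}(a) with $b=0$, and \eqref{eq:gaps}. We may thus assume that $\kappa<\min\{n_r,T\}$. Then $T\geq3$, and
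\begin{align}
f_m(S)=\begin{cases}(m-n_e)^+(T-m),&m\leq\kappa,\\ s(T-m),&m>\kappa.\end{cases}\label{eq:cases}
\end{align}
The genie below describes the $\kappa$ strongest directions of $\Sigma$. What it reveals beyond $Z$ will account for the first line of \eqref{eq:cases}. What the users in $S$ can convey after it is given will account for the second line.

\subsubsection{A Genie-Aided Bound}

Let $\lambda_j=e^{\ell_j}$ be the eigenvalues of $\Sigma$. Draw i.i.d.~positive variables $\zeta_1,\ldots,\zeta_T$ with $\Pr[\zeta_j\leq z]=z/(1+z)$, and a standard $T\times T$ matrix $\Gamma_1$, independently of everything else. Let $\theta$ be the $(\kappa+1)$st largest of the numbers $\lambda_j\zeta_j$. Define
\begin{align}
\Omega=\theta I_T+\Sigma,\qquad U=\Gamma_1\Omega^{-1/2},\qquad B=(\log\theta,U).
\end{align}
The genie signal $B(t)$ is generated in this way from $X(t)$, with fresh randomness in each block.

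We need three properties of $\theta$. First, $|\log\theta-\ell_{\kappa+1}|\leq\max_j|\log\zeta_j|$, and the right side is integrable. Hence, the logarithms $\tilde\ell_j=\log(\theta+\lambda_j)$ of the eigenvalues of $\Omega$ satisfy
\begin{align}
\E\big|\tilde\ell_j-\max\{\ell_j,\ell_{\kappa+1}\}\big|\leq c.\label{eq:trunc}
\end{align}
Second, $\log\zeta_j$ has a density bounded by $\frac14$, so the density of $\log\theta$ given $X$ is bounded by $\frac T4$. Also, $\E|\log\theta|\leq L+c$. With \eqref{eq:laplace}, these facts give
\begin{align}
I(X;\theta)\leq c\log L.\label{eq:theta}
\end{align}
Third, given $X$, the events $\{\lambda_j\zeta_j>z\}$ are independent with probabilities $\lambda_j/(z+\lambda_j)$. We have $\theta\leq z$ exactly when at most $\kappa$ of them occur. Therefore,
\begin{align}
\Pr[\theta\leq z\,|\,X]=\frac{F(z)}{D(z)},\qquad F(z)=\sum_{j=0}^{\kappa}z^{T-j}e_j(\Sigma),\quad D(z)=\det(zI_T+\Sigma),\label{eq:cdf}
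\end{align}
where $e_j(\Sigma)$ is the sum of the $j\times j$ principal minors of $\Sigma$, and $e_0(\Sigma)=1$.

Since $Z^n$ is a part of $Y^n$, the chain rule gives
\begin{align}
I(X_S^n;Y^n|Z^n)&\leq I(X^n;B^n|Z^n)+I(X_S^n;Y^n|B^n)\\
&\leq I(X^n;B^n|Z^n)+I(X_S^n;X_{S^c}^n|B^n)+I(X_S^n;Y^n|B^n,X_{S^c}^n)\\
&\leq nI(X;B|Z)+I(X_S^n;X_{S^c}^n|B^n)+nI(X_S;Y|B,X_{S^c}).\label{eq:three}
\end{align}
In \eqref{eq:three}, we used that $B^n$ and $Y^n$ are conditionally independent outputs of memoryless channels with input $X^n$, and that conditioning reduces entropy. We now bound the three terms in turn.

\subsubsection{Bounding the Information in the Genie Signal}

Let $Z'=Z+\sqrt\theta\,\Gamma$, with a fresh standard matrix $\Gamma$. Given $(X,\theta)$, the rows of $Z'$ are i.i.d.~$\CN(0,\Omega)$. Append $T-n_e$ further independent rows with this law, to obtain a $T\times T$ matrix $\tilde U=\Gamma_2\Omega^{1/2}$. Here, $\Gamma_2$ is standard and independent of $(X,\theta,\Gamma_1)$. Since $Z'$ is generated from $(Z,\theta)$ and independent noise,
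\begin{align}
I(X;U|Z,\theta)&=h(U|Z,\theta)-h(U|\Omega)\\
&\leq h(U|Z')-h(U|\Omega)\\
&=I(\Omega;U|Z')\\
&\leq I(\Omega;\tilde U|Z')+I(\Omega;U|\tilde U).\label{eq:g1}
\end{align}

The product $U\tilde U^\dagger=\Gamma_1\Gamma_2^\dagger$ has a fixed law. A linear change of variables gives
\begin{align}
h(U|\tilde U)\leq h(\Gamma_1\Gamma_2^\dagger)-T\,\E\log\det(\tilde U\tilde U^\dagger)\leq c-T\,\E\log\det\Omega.
\end{align}
On the other hand, $h(U|\Omega,\tilde U)=T^2\log(\pi e)-T\,\E\log\det\Omega$. The second term in \eqref{eq:g1} is thus at most $c$.

For the first term, we apply Lemma~\ref{lem:rows}(a) with $b=0$, and \eqref{eq:gaps} with $N=T$, to the matrix $\Omega$. By \eqref{eq:trunc}, its expected gaps are $\delta_m+O(1)$ for $m\leq\kappa$, and $O(1)$ for $\kappa<m<T$. Moreover, $\E\tilde\ell_j\leq L+c$. Finally, $I(X;\theta|Z)\leq I(X;\theta)$ by the Markov chain $\theta\to X\to Z$. Together with \eqref{eq:theta}, these bounds yield
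\begin{align}
I(X;B|Z)\leq\sum_{m=1}^{\kappa}\delta_m(m-n_e)^+(T-m)+c\log L.\label{eq:term1}
\end{align}

\subsubsection{Bounding the Dependence Between the Transmitters}

The middle term of \eqref{eq:three} involves entire codewords, and we bound it without reducing it to a single block. We use the following elementary lemma, whose proof is in Appendix~\ref{a:rank}.

\begin{Lem}\label{lem:rank}
Suppose that a pair $(\alpha,\beta)$ has a density of the form $\sum_{j=1}^{r}\phi_j(a)\psi_j(b)$ with respect to a product of two probability measures, where the $\phi_j$ and $\psi_j$ are bounded real functions of any sign. Then $I(\alpha;\beta)\leq\log r$.
\end{Lem}

Let $A=X_S^\dagger X_S$ and $A'=X_{S^c}^\dagger X_{S^c}$, so that $\Sigma=I_T+A+A'$. By \eqref{eq:cdf}, the conditional density of $(\theta,U)$ given $X$ is
\begin{align}
p(\theta,U|X)&=\frac{F'(\theta)D(\theta)-F(\theta)D'(\theta)}{D(\theta)^2}\cdot\frac{D(\theta)^T}{\pi^{T^2}}\,e^{-\tr(U\Omega U^\dagger)}\\
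&=\Pi_\theta(A+A')\;e^{-(1+\theta)\|U\|^2}\;e^{-\tr(UAU^\dagger)}\;e^{-\tr(UA'U^\dagger)},\label{eq:likelihood}
\end{align}
where $\Pi_\theta=\pi^{-T^2}(F'D-FD')D^{T-2}$. For fixed $\theta$, this is a real polynomial of degree at most $T^2$ in the $T^2$ real coordinates of the Hermitian matrix $A+A'$. Expand it in monomials of $A$. There are at most $\rho=\binom{2T^2}{T^2}$ such monomials, so \eqref{eq:likelihood} is a sum of at most $\rho$ products of a function of $X_S$ and a function of $X_{S^c}$. Almost surely, $U$ is invertible. Then $\tr(UAU^\dagger)\geq\sigma_{\min}^2(U)\tr A$, and likewise for $A'$, so that all of these functions are bounded.

The codewords $X_S^n$ and $X_{S^c}^n$ are independent. With respect to the product of their laws, their posterior density given $B^n$ is proportional to $\prod_{t=1}^np(\theta(t),U(t)|X(t))$. This is a sum of at most $\rho^n$ products of bounded functions. Applying Lemma~\ref{lem:rank} for almost every value of $B^n$, we obtain
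\begin{align}
I(X_S^n;X_{S^c}^n|B^n)\leq n\log\rho.\label{eq:term2}
\end{align}
The constant $\rho$ depends neither on $P$ nor on the code.

\subsubsection{Bounding the Remaining Information}

Let $\Gamma_3$ be a fresh standard $s\times T$ matrix, and define
\begin{align}
\hat X=X_S+\Gamma_3\Sigma^{1/2},\qquad\hat\Sigma=I_T+\hat X^\dagger\hat X+X_{S^c}^\dagger X_{S^c}.
\end{align}
Then
\begin{align}
I(X_S;Y|B,X_{S^c})&\leq I(X_S;\hat X|B,X_{S^c})+I(X_S;Y|\hat X,B,X_{S^c})\\
&\leq\big[h(\hat X|U)-s\,\E\log\det(\pi e\Sigma)\big]+\big[h(Y|\hat\Sigma)-n_r\,\E\log\det(\pi e\Sigma)\big].\label{eq:r1}
\end{align}

Consider the first bracket. Since $X_S^\dagger X_S\preceq\Sigma\preceq\Omega$, the matrices $X_S\Omega^{-1/2}$ and $\Sigma^{1/2}\Omega^{-1/2}$ are contractions. Thus $\hat XU^\dagger=\hat X\Omega^{-1/2}\Gamma_1^\dagger$ has a bounded second moment, and
\begin{align}
h(\hat X|U)\leq h(\hat XU^\dagger)-s\,\E\log\det(UU^\dagger)\leq s\,\E\log\det\Omega+c.\label{eq:r2}
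\end{align}

We next show that the second bracket is at most $c$. Let $Q=\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}$. Since $\E[\hat\Sigma|X]=(1+s)\Sigma$, we have $\E\tr Q=(1+s)T$. For fixed $X$ and $\Gamma_3$, consider the function
\begin{align}
z\mapsto\det\Big(I_T+X_{S^c}^\dagger X_{S^c}+(X_S+z\Gamma_3\Sigma^{1/2})^\dagger(X_S+z\Gamma_3\Sigma^{1/2})\Big),\qquad z\in\mathbb{C}.
\end{align}
By the Cauchy--Binet formula, it is a sum of squared moduli of polynomials in $z$, so its logarithm is subharmonic. The mean of the logarithm on $|z|=1$ is therefore at least its value at $z=0$, which is $\log\det\Sigma$. As $z\Gamma_3$ has the law of $\Gamma_3$ for $|z|=1$, it follows that $\E\log\det Q\geq0$. Hence, the eigenvalues $q_j$ of $Q$ satisfy
\begin{align}
\sum_{j=1}^T\E(-\log q_j)^+\leq\sum_{j=1}^T\E(\log q_j)^+\leq\E\tr Q\leq c.\label{eq:q}
\end{align}
Now, $Y\hat\Sigma^{-1/2}$ is the product of the standard matrix $Y\Sigma^{-1/2}$ and the matrix $\Sigma^{1/2}\hat\Sigma^{-1/2}$, whose squared operator norm is $\max_j(1/q_j)$. By \eqref{eq:q} and \eqref{eq:logmoment}, $h(Y\hat\Sigma^{-1/2})\leq c$. Using \eqref{eq:q} once more,
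\begin{align}
h(Y|\hat\Sigma)\leq c+n_r\,\E\log\det\hat\Sigma\leq c+n_r\,\E\log\det\Sigma.\label{eq:r3}
\end{align}

Substituting \eqref{eq:r2} and \eqref{eq:r3} into \eqref{eq:r1}, and then using \eqref{eq:trunc}, we get
\begin{align}
I(X_S;Y|B,X_{S^c})&\leq s\,\E[\log\det\Omega-\log\det\Sigma]+c\\
&\leq s\sum_{j=\kappa+2}^T\E[\ell_{\kappa+1}-\ell_j]+c\\
&=\sum_{m=\kappa+1}^T\delta_m\,s(T-m)+c.\label{eq:term3}
\end{align}

\subsubsection{Combining the Bounds}

Inserting \eqref{eq:term1}, \eqref{eq:term2} and \eqref{eq:term3} into \eqref{eq:three}, and using \eqref{eq:fano} and \eqref{eq:cases}, proves \eqref{eq:goal}.

It remains to pass from \eqref{eq:goal} to the region $\mathcal{D}$. Take any weights $\mu_i\in[0,1]$, and number the users so that $\mu_1\geq\cdots\geq\mu_K\geq\mu_{K+1}=0$. Let $S_j=\{1,\ldots,j\}$ and $S_0=\emptyset$. For $m\leq\min\{M,T\}$, define
\begin{align}
d_j^{(m)}=\frac{f_m(S_j)-f_m(S_{j-1})}{T},\qquad j=1,\ldots,K.
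\end{align}
Then $0\leq d_j^{(m)}\leq M_j(T-m)/T$ and $\sum_jd_j^{(m)}\leq(\min\{m,n_r\}-n_e)^+(T-m)/T$. Thus $d^{(m)}=0$ for $m\leq n_e$, and $d^{(m)}\in\mathcal{D}_m$ for $n_e<m\leq m^*$. For $m>m^*$, the maximizing property of $m^*$ gives $d^{(m)}\in\mathcal{D}_{m^*}$. In all cases, $d^{(m)}\in\mathcal{D}$.

We have $\delta_m=0$ for $m>M$, and $\sum_m\delta_m=\E\ell_1\leq L$. Hence, by \eqref{eq:goal},
\begin{align}
\sum_{j=1}^K\mu_jR_j=\sum_{j=1}^K(\mu_j-\mu_{j+1})R_{S_j}
&\leq\sum_{m=1}^{\min\{M,T\}}\delta_m\sum_{j=1}^K\mu_jd_j^{(m)}+c\log L+\epsilon_n\\
&\leq L\max_{d\in\mathcal{D}}\sum_{j=1}^K\mu_jd_j+c\log L+\epsilon_n.
\end{align}
Let $n\to\infty$, divide by $\log P$, and let $P\to\infty$. It follows that no achievable s.d.o.f.~tuple exceeds $\mathcal{D}$ in any nonnegative direction. The set $\mathcal{D}$ is compact and convex, and it is closed under decreasing coordinates within the nonnegative orthant. By the separating hyperplane theorem, every achievable tuple lies in $\mathcal{D}$. Theorem~\ref{theo:mac} is proved.

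\section{Conclusions}

We determined the s.d.o.f.~of the noncoherent MIMO wiretap channel for every coherence time, together with its secrecy capacity up to a bounded term. We also determined the s.d.o.f.~region of the $K$-user multiple access wiretap channel, and hence the s.d.o.f.~of the wiretap channel with helpers. Pilots and Gaussian jamming are s.d.o.f.~optimal in all three models, so structured jamming gives no pre-log gain without CSI. Our converses use i.i.d.~Rayleigh fading and coherence blocks that are common to both receivers. We have not treated other fading laws, the value of the bounded term in Theorem~\ref{theo:wt}, or the coefficient of $\log\log P$ on the boundary of the multi-user region.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:rows}}\label{a:rows}

For $k\leq T$, let $\Delta_k=\det(Y_{[k]}Y_{[k]}^\dagger)$, with $\Delta_0=1$. Given $\Omega$, in an eigenbasis of $\Omega$ we have $Y_{[k]}=\Gamma\,\mathrm{diag}(e^{\ell_1/2},\ldots,e^{\ell_T/2})$ with $\Gamma$ standard. Let $\Gamma_J$ denote the columns of $\Gamma$ indexed by $J$. By the Cauchy--Binet formula, $\Delta_k=\sum_{|J|=k}|\det\Gamma_J|^2\prod_{j\in J}e^{\ell_j}$, so that
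\begin{align}
|\det\Gamma_{\{1,\ldots,k\}}|^2\leq\Delta_k\,e^{-(\ell_1+\cdots+\ell_k)}\leq\det(\Gamma\Gamma^\dagger).
\end{align}
The logarithms of the outer terms are integrable, and their laws do not depend on $\Omega$. Hence
\begin{align}
\E\big|\log\Delta_k-(\ell_1+\cdots+\ell_k)\big|\leq c.\label{eq:det}
\end{align}
Part (c) follows with $\xi_k=\log(\Delta_k/\Delta_{k-1})$.

To prove part (a), write, for $k\leq T+1$,
\begin{align}
y_k=a_kY_{[k-1]}+v_k,
\end{align}
where $a_k\in\mathbb{C}^{k-1}$ and $v_k$ is orthogonal to the rows of $Y_{[k-1]}$. Let $Y^{(j)}$ be $Y_{[k-1]}$ with its $j$th row replaced by $y_k$. By Cramer's rule, the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
\begin{align}
|a_{k,j}|^2=\frac{|\det(Y^{(j)}Y_{[k-1]}^\dagger)|^2}{\Delta_{k-1}^2}\leq\frac{\det(Y^{(j)}Y^{(j)\dagger})}{\Delta_{k-1}}.
\end{align}
Given $\Omega$, the last numerator has the law of $\Delta_{k-1}$. Thus \eqref{eq:det} gives $\E\log(1+\|a_k\|^2)\leq c$, and \eqref{eq:logmoment} gives $h(a_k)\leq c$.

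Let $k\leq T$ and $q=T-k+1$. Choose an orthonormal basis of the orthogonal complement of the rows of $Y_{[k-1]}$, as a measurable function of $Y_{[k-1]}$, and regard $v_k$ as a vector in $\mathbb{C}^q$. Since $\|v_k\|^2=\Delta_k/\Delta_{k-1}$, we have $v_k=e^{\xi_k/2}u_k$ with $u_k$ on the unit sphere. Let $\sigma$ be the uniform probability measure on this sphere. For fixed $Y_{[k-1]}$, Lebesgue measure decomposes as
\begin{align}
dy_k=\Delta_{k-1}\,\frac{\pi^q}{(q-1)!}\,e^{q\xi_k}\,da_k\,d\xi_k\,d\sigma(u_k).
\end{align}
Entropy relative to $\sigma$ is nonpositive. Using \eqref{eq:det} and \eqref{eq:laplace}, we obtain
\begin{align}
h(y_k|Y_{[k-1]})&\leq h(a_k)+h(\xi_k)+\E\log\Delta_{k-1}+q\,\E\xi_k+c\\
&\leq\log(1+\E|\ell_k-b|)+\sum_{j<k}\E\ell_j+q\,\E\ell_k+c.
\end{align}
Subtracting $h(y_k|\Omega)=\sum_{j=1}^T\E\ell_j+T\log(\pi e)$ proves (a) for $k\leq T$. For $k>T$, we use $v_{T+1}=0$ to get
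\begin{align}
h(y_k|Y_{[k-1]})\leq h(y_{T+1}|Y_{[T]})\leq h(a_{T+1})+\E\log\Delta_T\leq h(y_k|\Omega)+c.
\end{align}

For part (b), the joint density of $(Y_{[k-1]},y_k)$ is invariant under right multiplication by any unitary matrix. Taking the unitary matrices that fix the rows of $Y_{[k-1]}$, we see that $u_k$ has law $\sigma$ given $Y_{[k-1]}$. Given $(\Omega,Y_{[k-1]})$, we have $v_k\sim\CN(0,C)$, where $C$ is the compression of $\Omega$ to the orthogonal complement above. Integrating out the radius shows that $u_k$ then has density $(\det C)^{-1}(u_kC^{-1}u_k^\dagger)^{-q}$ with respect to $\sigma$. Therefore,
\begin{align}
J_k\geq I(\Omega;u_k|Y_{[k-1]})=-\E\log\det C+q\,\E\xi_k-q\,\E\log(v_kC^{-1}v_k^\dagger).\label{eq:lower}
\end{align}
The last expectation is a constant, because $v_kC^{-1/2}$ is standard. The Schur complement formula gives
\begin{align}
\det C=\det\Omega\cdot\frac{\det(Y_{[k-1]}\Omega^{-1}Y_{[k-1]}^\dagger)}{\Delta_{k-1}}.
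\end{align}
Since $Y_{[k-1]}\Omega^{-1/2}$ is standard, \eqref{eq:det} yields $\E\log\det C=\sum_{j\geq k}\E\ell_j+O(1)$. Substituting this and $\E\xi_k=\E\ell_k+O(1)$ into \eqref{eq:lower} gives $J_k\geq\Lambda_k-c$.

\section{Proof of Lemma~\ref{lem:rank}}\label{a:rank}

We use the normalized joint probability matrix that is familiar from maximal correlation \cite{witsenhausen}. Mutual information is the supremum of its values over finite quantizations of the two variables. After such a quantization, the joint probability matrix $p(a,b)$ has rank at most $r$. Discard the cells of probability zero, and let $\Psi(a,b)=p(a,b)/\sqrt{p(a)p(b)}$. For real vectors $f$ and $g$, the Cauchy--Schwarz inequality under $p(a,b)$ gives
\begin{align}
\Big|\sum_{a,b}\Psi(a,b)f(a)g(b)\Big|=\Big|\sum_{a,b}p(a,b)\frac{f(a)}{\sqrt{p(a)}}\frac{g(b)}{\sqrt{p(b)}}\Big|\leq\|f\|\,\|g\|.
\end{align}
Thus $\Psi$ has at most $r$ nonzero singular values, each at most one. By Jensen's inequality,
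\begin{align}
\sum_{a,b}p(a,b)\log\frac{p(a,b)}{p(a)p(b)}\leq\log\sum_{a,b}\frac{p(a,b)^2}{p(a)p(b)}=\log\|\Psi\|^2\leq\log r.
\end{align}

\end{appendices}

\end{document}
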